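\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title[Graded rings for non-split symplectic groups]
{On the graded rings of Siegel modular forms for non-split symplectic groups: discriminant six and the Cohen--Macaulay property}
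\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kitayama determined the graded ring of Siegel modular forms of degree two for the non-split group $\Gamma(1,6)$. We determine the rings for the other three groups of discriminant $6$, including Hirai's group $\Gamma(6,1)$. We also prove that the ring for $\Gamma(D_1,D_2)$ is a finite free module over a polynomial subring if and only if $D_1D_2=6$, $10$ or $22$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper has two aims. The first is to describe explicitly the graded rings of Siegel modular forms for all the groups $\Gamma(D_1,D_2)$ of discriminant $6$ (Theorem \ref{thm:six}). The second is to decide, for every discriminant, whether a description of this shape exists (Theorem \ref{thm:CM}).

Let $B$ be an indefinite division quaternion algebra over $\bQ$ with discriminant $D=D_1D_2$. Fix a maximal order $\fO$, and let $\fA$ be its two-sided ideal of reduced norm $D_2$. The unitary group $U(2;B)$ of the hermitian form $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is a non-split $\bQ$-form of $Sp(2;\bR)$. We put
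\[ \Gamma(D_1,D_2)=U(2;B)\cap\begin{pmatrix}\fO&\fA^{-1}\\ \fA&\fO\end{pmatrix},
\qquad M(\Gamma)=\bigoplus_{k\ge0}M_k(\Gamma). \]
Kitayama \cite{Kit12} proved that
\begin{equation}\label{eq:Kit}
M(\Gamma(1,6))=\bigoplus_{\chi\in\{1,\,\chi_{5b},\,\chi_{15},\,\chi_{5b}\chi_{15}\}}\chi\,\bC[E_2,E_4,\chi_{5a},E_6],
\end{equation}
where the $E_k$ are the Eisenstein series of Hirai \cite{Hir99} and $\chi_{5a},\chi_{5b},\chi_{15}$ are cusp forms.

In our first theorem the subscripts of $\alpha,\beta,\gamma,\chi$ are weights, and $J$ runs over the eight subsets of $\{0,1,2,3\}$ of even cardinality. We write $f_J=\prod_{i\in J}f_i$ and $g_J=\prod_{i\in J}g_i$.

\begin{theorem}\label{thm:six}
$(i)$ $M(\Gamma(2,3))$ is free over a polynomial ring $\bC[\alpha_2,\chi_3,\alpha_4,\alpha_6]$ with basis $1,\chi_{9a},\chi_{9b},\chi_{9a}\chi_{9b}$. With $\sigma=\chi_3^2$, the relations are
\begin{align*}
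\chi_{9a}^2&=\sigma^{-1}\big\{4(16\alpha_4^2-12\alpha_2\sigma)^3-(128\alpha_4^3+144(2\alpha_2\alpha_4-3\alpha_6)\sigma-27\sigma^2)^2\big\},\\
\chi_{9b}^2&=(\sigma+16\alpha_6)\disc(x^3-\alpha_2x^2+\alpha_4x-\alpha_6).
\end{align*}

$(ii)$ $M(\Gamma(3,2))$ is free over a polynomial ring $\bC[\beta_2,\Theta,\beta_4,\beta_6]$, where $\Theta$ has weight $4$. A basis is given by the eight forms $\sqrt{f_J}$, where
\begin{align*}
f_0&=\beta_2,& f_1&=(\beta_6-9\beta_2\Theta)^2-\Theta(3\beta_4+\Theta)^2,\\
f_2&=\Theta,& f_3&=\beta_2^{-2}\disc\big((x^2-\beta_4)^2-4\beta_2(x^3+3\Theta x-\beta_6)\big).
\end{align*}

$(iii)$ For $\Gamma(6,1)$ there are modular forms $\gamma_2,\gamma_4,\gamma_6$ and a meromorphic modular form $\nu$ of weight $2$, all four algebraically independent, with the following property. Put $w=2\nu\gamma_2+\gamma_4$, $y=\gamma_6+4\gamma_2(\nu\gamma_2+\gamma_4)$ and
\begin{align*}
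g_0&=\gamma_6+\gamma_2^3,& g_1&=\gamma_4^2-\nu\gamma_6,\\
g_2&=\nu\gamma_6,& g_3&=256\nu^2g_1+256w^3-288\nu wy-27y^2.
\end{align*}
Put $m(J)=\lfloor\frac12\sum_{i\in J}o_i\rfloor$, where $(o_0,o_1,o_2,o_3)=(3,2,2,0)$, and put $(\zeta_1,\zeta_2,\zeta_3,\zeta_4)=(\gamma_4,\gamma_6,\nu\gamma_6,\nu^2\gamma_6)$. Then $M(\Gamma(6,1))$ is free of rank $40$ over the polynomial ring
\[ \bC[\gamma_2,\ \nu\gamma_2-\gamma_4,\ \nu\gamma_4-\gamma_6,\ \nu^3\gamma_6], \]
with basis $\nu^n\sqrt{g_J}$ $(0\le n\le m(J))$ and $\zeta_n\sqrt{g_J}$ $(m(J)<n\le4)$.

The forms $\alpha_k,\sigma,\beta_k,\Theta,\gamma_k,\nu$ are explicit rational functions of four Eisenstein series of weight $2$, as described in the Appendix.
\end{theorem}

A graded ring has such a description, as a finite free module over a graded polynomial subring, exactly when it is Cohen--Macaulay.

\begin{theorem}\label{thm:CM}
The ring $M(\Gamma(D_1,D_2))$ is Cohen--Macaulay if and only if $D_1D_2\in\{6,10,22\}$. In these twelve cases it is Gorenstein.
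\end{theorem}

For split groups, structure theorems go back to Igusa \cite{Igu62}. The method of Aoki and Ibukiyama \cite{AI05}, which relates Jacobians to mirrors of reflections, has produced many more; see Wang \cite{Wan21} and Wang and Williams \cite{WW}. Mirrors are central in our argument too. Among the groups $\Gamma(D_1,D_2)$, the only ring we know of in the literature is \eqref{eq:Kit}. For $\Gamma(6,1)$, Hirai \cite{Hir99} found the spaces of low weight and left the ring undetermined. Dimension formulas in weight $k\ge5$ are due to Hashimoto \cite{Has84} and Kitayama \cite{Kit11}.

The idea that cohomology at a cusp obstructs the Cohen--Macaulay property is due to Freitag \cite{Fre72}; see also Tsuyumine \cite{Tsu86}. The main point of Theorem \ref{thm:CM} is that there is no other obstruction for our groups. For $D=10$ and $22$ we prove this by means of the endoscopic classification, and we do not obtain explicit generators. Theorem \ref{thm:six} and the ``only if'' part of Theorem \ref{thm:CM} do not use that classification.

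We now outline the proofs. For $d\mid6$, let $\Gamma_d=\Gamma(d,6/d)$, let $\cE_d$ be its Eisenstein series of weight $2$, and let $G_d$ be its extension by $(\bZ/2)^3$ defined in subsection \ref{subsec:trees}. We pass from one group to another through their intersection. The first step is to find equations for two coverings. This is done in sections \ref{sec:quintic} and \ref{sec:sextic}.

\begin{proposition}\label{prop:quintic}
Put $u=\frac92(\cE_1-\cE_2)$. There are forms $c,a,b$ of weights $2,4,6$ and a constant multiple $e$ of $\chi_{5a}$ or $\chi_{5b}$ such that $M(G_1)=\bC[c,a,b,e^2]$ and the $G_1$-conjugates of $u$ are the five roots of
\[ F(x)=e^2-4(3x^2+a)(b-3cx^2-2x^3). \]
Moreover $M(G_1\cap G_2)=\bC[u,c,a,b]$.
\end{proposition}

\begin{proposition}\label{prop:sextic}
The sextic $P(x)=(x^2-c)^3+ax^2-ex+b$ is the product of
\begin{align*}
&(x+s)^3-3(A-T)(x+s)+2(W+3sT),\\
&(x-s)^3-3(A+T)(x-s)-2(W-3sT),
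\end{align*}
where $s,A,T,W$ are algebraically independent modular forms of weights $1,2,2,3$ for a subgroup of finite index, and
\[ M(G_1\cap G_3)=\bC[A,T^2,s^2,sW,W^2]. \]
\end{proposition}

The second step is to recognize the ring of the new group inside the ring of the intersection. Lemma \ref{lem:descent} does this by ramification alone. Three applications of it prove Theorem \ref{thm:six} in section \ref{sec:six}.

For Theorem \ref{thm:CM} we need the interior coherent cohomology $H^1_!(k)$ of weight $k$, which is recalled in subsection \ref{subsec:coh}.

\begin{proposition}\label{prop:vanishing}
If $D\in\{6,10,22\}$, then $H^1_!(k)=0$ for all $k\in\bZ$.
\end{proposition}

We prove this in section \ref{sec:vanishing} and deduce Theorem \ref{thm:CM} in section \ref{sec:CM}.

\section{Preliminaries}

\subsection{Modular forms on orthogonal groups}

Write $U(2;B)=\mathrm{Spin}(V,q)$, where $V$ is a rational quadratic space of signature $(3,2)$. We identify $\cA=\fH_2\times\bC^\times$ with one component of
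\[ \{x\in V_\bC\mid q(x)=0,\ (x,\bar x)<0\}. \]
The stabilizer of $\cA$ in $O(V)(\bQ)$ is $O^+=SO^+\times\{\pm1\}$. A form $f$ of weight $k$ is regarded as the function $f(Z)t^{-k}$ on $\cA$, so that $-1\in O^+$ acts on it by $(-1)^k$. We identify $\Gamma(D_1,D_2)$ with its image in $SO^+$.

Let $H\subset O^+$ be arithmetic. We use the following standard facts. The ring $M(H)$ is a normal finitely generated domain of dimension $4$. Its spectrum consists of $H\backslash\cA$, one curve for each cusp, and the vertex. Put $K(H)=\Frac M(H)$. If $H'\subset H$ is normal of finite index, then $K(H')/K(H)$ is Galois with group $H/H'$. A non-trivial element which fixes a divisor of $\cA$ pointwise is a reflection; the divisor is called its mirror. Thus $\cA\to\Spec M(H)$ ramifies in codimension one exactly along the mirrors, with index $2$.

\subsection{The groups of discriminant six}\label{subsec:trees}

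Let $D=6$. Let $G_d\subset O^+$ be generated by $\Gamma_d$, by $-1$, and by the scalar similitudes given by elements of $\fO$ of norm $2$ and $3$. Hirai's Eisenstein series for $\Gamma_d$ are $G_d$-invariant, by their Fourier expansion \cite[Theorem 3.10]{Hir99}.

At each prime, $\Gamma_d$ fixes a unique point of the Bruhat--Tits building, and $G_d$ is the stabilizer in $O^+$ of these points. For $p=2,3$ the building is a tree \cite{Tit79}. If $p\nmid d$, then $G_d$ and $G_{dp}$ fix adjacent vertices $v_p$ and $v_p'$. By strong approximation:
\begin{itemize}
\item $\Gamma_d$ acts on the $p^2+1$ neighbours of $v_p$ as $SL_2(\bF_{p^2})$ acts on the projective line;
\item $\Gamma_{dp}$ is doubly transitive on the $p+1$ neighbours of $v'_p$;
\item the actions at $2$ and at $3$ are independent.
\end{itemize}
Hence $G_d\cap G_{dp}$ is a maximal non-normal subgroup of $G_d$ and of $G_{dp}$, of index $p^2+1$ and $p+1$ respectively. It fixes no vertex of this tree other than $v_p$ and $v_p'$.

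The stabilizer in $G_1$ of the cusp $\infty$ fixes one neighbour of $v_p$. The translations in $\Gamma_1$ permute the remaining $p^2$ neighbours, which include $v_p'$, transitively. Indeed, the translation lattice of $\Gamma_p$ has index $p^2$ in that of $\Gamma_1$.

We may take $G_1=O^+(\Lambda)$, where
\[ \Lambda=\bZ^5,\qquad q=x_1x_2+x_3^2+x_3x_4+x_4^2-2x_5^2. \]
For the ternary part belongs to the quaternion algebra $(-3,2)$ of discriminant $6$, and at $p=2,3$ the lattice is the sum of a non-split unimodular lattice of rank $4$ and a line on which $q$ has valuation $1$. The neighbours of $v_2$ are the five non-zero zeros of $x_1x_2+x_3^2+x_3x_4+x_4^2$ in $\bF_2^4$.

The vectors
\[ \br_1=(1,1,0,0,0),\qquad \br_2=(0,0,2,0,1),\qquad \br_3=(0,0,1,1,0) \]
satisfy $q(\br_i)=i$, and their reflections lie in $G_1$. The determinant and the spinor norm map each $G_d$, and each intersection $H$ of them, onto the same group $(\bZ/2)^3$. The kernel on $G_d$ is $\Gamma_d$, and the three reflections map to a basis. Let $\kappa_1,\kappa_2,\kappa_3$ be the dual basis of characters, so that $\kappa_1\kappa_2\kappa_3=\det$.

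Let $\delta_i\in K(H)^\times/K(H)^{\times2}$ be the Kummer class of $\kappa_i|_H$. These classes are compatible with restriction, and we write $\equiv$ for equality modulo squares. Since reflections have determinant $-1$, the map $\cA\to\Spec M(H)$ is branched exactly over the divisors where $\delta_1\delta_2\delta_3$ has odd order.

\subsection{A descent lemma}

\begin{lemma}\label{lem:descent}
Let $I=G_d\cap G_{dp}$. Let $S\subset M(I)$ be a normal graded subalgebra with $S_2\ne0$ such that $\phi:\Spec M(I)\to\Spec S$ is finite of degree $p+1$. Let $h_1,h_2,h_3\in\Frac S$ be homogeneous, with $h_i\equiv\delta_i$ in $K(I)$. Assume that, in codimension one, $\phi$ ramifies only with index $2$ and only over divisors where $h_1h_2h_3$ has odd order. Then $S=M(G_{dp})$, and $M(\Gamma_{dp})$ is the integral closure of $S$ in $(\Frac S)(\sqrt{h_1},\sqrt{h_2},\sqrt{h_3})$.
\end{lemma}

\begin{proof}
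Consider the composite $\cA\to\Spec M(I)\to\Spec S$. Over a divisor where $h_1h_2h_3$ has even order, neither map ramifies. Along any divisor lying over one of odd order, exactly one of the two maps ramifies. So the total ramification index depends only on the image divisor.

Remove a suitable $\bC^\times$-stable closed set of codimension at least two from $\Spec S$, and remove its inverse image from the universal cover $\fH_2\times\bC$ of $\cA$. We obtain an orbifold covering with simply connected total space, hence a Galois covering. Its deck transformations preserve the Euler vector field, and they extend over the removed set by Hartogs' theorem. They therefore induce a group $H$ of automorphisms of $\cA$ which commute with $\bC^\times$ and fix $S$. It contains $I$ with index $p+1$.

Each $h\in H$ is the composite of some $g\in Sp(2;\bR)/\{\pm1\}$ and a map $(Z,t)\mapsto(Z,\varepsilon(Z)t)$. Choose a normal subgroup $N$ of $H$ of finite index contained in $I\cap SO^+$. Then $g$ normalizes $N$, so $g\in SO^+$. It follows that $\varepsilon$ is $N$-invariant, hence constant by the Koecher principle. If $g=1$, then $\varepsilon=\pm1$ because $S_2\ne0$.

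Thus the elements $\pm g$ form a subgroup of $O^+$ containing $I$ with index $p+1$. It fixes a point in every building, so it lies in $G_d$ or in $G_{dp}$. As $p+1\nmid p^2+1$, it equals $G_{dp}$. The character $\varepsilon^2$ is trivial on the maximal non-normal subgroup $I$, so it is trivial. Hence $H=G_{dp}$, and $S=M(G_{dp})$ by degree and normality.

Finally, $K(I)/K(G_{dp})$ has no quadratic subextension. So $h_i\equiv\delta_i$ holds already in $K(G_{dp})$.
\end{proof}

\subsection{Coherent cohomology}\label{subsec:coh}

Now let $D$ be arbitrary and $\Gamma=\Gamma(D_1,D_2)$. Choose a neat normal congruence subgroup $\Gamma'$. Let $X$ be the Satake compactification of $\Gamma'\backslash\fH_2$. Let $\tilde X$ be a smooth projective $\Gamma$-equivariant toroidal compactification whose boundary $\partial$ has simple normal crossings. The line bundle $\omega$ of weight one is ample on $X$, and $K_{\tilde X}=\omega^3(-\partial)$. Put
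\[ H^i(k)=H^i(\tilde X,\omega^k)^\Gamma,\qquad H^i_c(k)=H^i(\tilde X,\omega^k(-\partial))^\Gamma, \]
and let $H^i_!(k)$ be the image of $H^i_c(k)\to H^i(k)$. Serre duality and Kawamata--Viehweg vanishing give
\begin{equation}\label{eq:duality}
H^2_!(k)\simeq H^1_!(3-k)^*,\qquad H^1(k)=H^2(k)=0\quad(k<0).
\end{equation}

Let $K_p\subset SO(V)(\bQ_p)$ be the image of the similitudes which are units in the local order defining $\Gamma$. By Harris \cite{Har90}, interior classes are represented by square-integrable harmonic automorphic forms. Hence, if $H^1_!(k)\ne0$, the discrete spectrum of $SO(V)$ contains a representation $\pi$ with the following properties.
\begin{itemize}
\item[(A)] $\pi_p^{K_p}\ne0$ for all $p$.
\item[(B)] $\pi_\infty$ has infinitesimal character $\{\pm(k-\frac32),\pm\frac12\}$ and contains the $U(2)$-type $(k,k-2)$. If $k=3$, it has $(\mathfrak g,K)$-cohomology of Hodge type $(3,1)$.
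\end{itemize}

\subsection{The discrete spectrum}

We quote two results.

\begin{proposition}[Arthur \cite{Art13}, Ishimoto \cite{Ish24}]\label{prop:Arthur}
Every $\pi$ in the discrete spectrum of $SO(V)$ has, at almost all places, the Satake parameters of one of the following parameters $\psi$:
\[ \Pi,\quad \tau_1\boxplus\tau_2,\quad \tau\boxplus\xi[2],\quad \tau'[2],\quad \xi_1[2]\boxplus\xi_2[2],\quad \xi[4]. \]
Here $\Pi$ is self-dual and cuspidal on $GL_4$, the representations $\tau$ and $\tau_1\ne\tau_2$ are cuspidal on $PGL_2$, and $\tau'$ is cuspidal on $GL_2$ with non-trivial quadratic central character. The characters $\xi$ and $\xi_1\ne\xi_2$ have order at most $2$. In the first two cases, $\pi_v$ lies in the $L$-packet of $\psi_v$ for every place $v$.
\end{proposition}

The inputs which were left open in \cite{Art13} are supplied in the preprints \cite{AGIKMS} and \cite{HD26}.

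\begin{proposition}[Gan \cite{Gan08}, after Waldspurger and Piatetski-Shapiro]\label{prop:Gan}
Suppose $\psi=\tau\boxplus1[2]$. Then each $\pi_v$ is the theta lift of a member $\tilde\tau_v^{\varepsilon_v}$ of the Waldspurger packet of $\tau_v$. Here $\varepsilon_v=+$ unless $\tau_v$ is square-integrable, and $\prod_v\varepsilon_v=\varepsilon(\frac12,\tau)$. The local lifts have the following properties.

$(i)$ If $p\nmid D$ and $\pi_p$ is unramified, then so is $\tau_p$.

$(ii)$ If $p\mid D$ and $\tau_p$ is the untwisted Steinberg representation, then $\varepsilon_p=-$.

$(iii)$ Let $\tau_\infty$ be the discrete series of weight $2l-2$. If $\varepsilon_\infty=+$, then $\pi_\infty$ is the Langlands quotient for $\tau_\infty|\det|^{1/2}$ on the Siegel parabolic subgroup. If $\varepsilon_\infty=-$, then $\pi_\infty$ restricts to the sum of the lowest weight module of scalar weight $l$ and its conjugate.
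\end{proposition}

In $(ii)$, $\tilde\tau_p^+$ is the odd Weil representation. It occurs in dimension $1$ of the split Witt tower, so it first occurs in dimension $7$ of the non-split tower.

\section{Proof of Proposition \ref{prop:quintic}}\label{sec:quintic}

Besides \eqref{eq:Kit}, we use two facts from \cite[\S4]{Kit12}. The form $\chi_{5a}^2$ is a polynomial in Eisenstein series, and
\begin{equation}\label{eq:diff}
\chi_{5b}^2-\chi_{5a}^2=\varphi_4(E_2\varphi_4+2\varphi_6),
\end{equation}
where the two factors are non-zero cusp forms of weights $4$ and $6$.

\begin{lemma}\label{lem:base}
We have $M(G_1)=R:=\bC[E_2,E_4,E_6,\chi_{5a}^2]$. The elements $\chi_{5a}^2,\chi_{5b}^2,\chi_{15}^2$ of $R$ are squarefree and pairwise coprime. For one ordering $\chi',\chi''$ of $\chi_{5a},\chi_{5b}$, the forms $\chi_{15},\chi',\chi''$ have characters $\kappa_1,\kappa_2,\kappa_3$.
\end{lemma}

\begin{proof}
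The normal ring $R$ is fixed by $G_1$, and $M(\Gamma_1)$ has rank $8=[G_1:\Gamma_1]$ over it. So $R=M(G_1)$. A repeated or common factor of the three squares would give an integral element of $K(\Gamma_1)$ outside \eqref{eq:Kit}.

The group $G_1/\Gamma_1$ acts faithfully on the three forms by signs. A form whose sign is changed by a reflection vanishes on its mirror. By coprimality, each reflection changes exactly one sign. It remains to show that for $\br_1$ this is the sign of $\chi_{15}$.

The vectors $\br_1$ and $\br'=(0,-1,1,0,0)$ span a root lattice $A_2$. The reflection in $\br_1-\br'$ does not preserve $\Lambda$. So the stabilizer of a general point on both mirrors is the Weyl group of $A_2$, and not that of $G_2$. Near this point the image of the mirrors is the product of $\bC^2$ and a cuspidal curve. But $\chi_{5a}^2=0$ and $\chi_{5b}^2=0$ are smooth hypersurfaces of $\Spec R$, by \eqref{eq:diff}.
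\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:quintic}.}
The groups $\Gamma_1$ and $\Gamma_2$ generate a dense subgroup, so $u\ne0$. As $u(\infty)=0$, we have $u\notin R$. Hence $u$ has five distinct conjugates $u_i$, indexed by the neighbours of $v_2$. Put $F=24\prod(x-u_i)\in R[x]$.

The reflections in $\br_1$ and $\br_3$ act on the $u_i$ as transpositions, and the reflection in $\br_2$ acts trivially. So $\prod_{i<j}(u_i-u_j)$ has weight $20$ and character $\kappa_1\kappa_3$. Therefore
\begin{equation}\label{eq:discF}
\disc F\in\bC^\times\chi_{15}^2\,\chi''^2.
\end{equation}
This is squarefree, so $R[u]$ is normal and equals $M(G_1\cap G_2)$.

By \eqref{eq:discF}, $F$ has exactly one repeated root modulo $\chi''^2$. This root is an element of weight $2$ of the normal ring $R/(\chi''^2)=\bC[E_2,E_4,E_6]$, so it is a multiple of $E_2$. Four of the $u_i$ are translates of $u$ and vanish at $\infty$. Evaluation at $\infty$ thus shows that the repeated root is $0$. The last two coefficients of $F$, of weights $8$ and $10$, are then divisible by $\chi''^2$. So we can define $c,a,b,\delta\in R$ by
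\[ F=24x^5+36cx^4+8ax^3+12(ac-b)x^2+\delta,\qquad \delta\in\bC^\times\chi''^2. \]
Here $a$ and $b$ are cusp forms.

Every point of $\Spec R$ other than the vertex has at least two preimages in $\Spec R[u]$. Over the cusp, this holds because the stabilizer fixes a neighbour of $v_2$. The stabilizer of a point of $\cA$ fixes a plane in $V_\bR$ pointwise, whereas a rational isometry of order $5$ fixes only a line. So this stabilizer is also intransitive on the five neighbours. Consequently $c,a,b,\delta$ have no common zero except the vertex. Their weights are those of the generators of $R$, so $R=\bC[c,a,b,\delta]$ and $R[u]=\bC[u,c,a,b]$.

By \eqref{eq:diff}, some multiple $e$ of $\chi'$ satisfies $e^2=\delta+a(\lambda b+\mu ac)$ with $(\lambda,\mu)\ne(0,0)$. Every element of $G_1$ acts by $\pm1$ on the $2$-part $\bZ/4$ of the discriminant group, so it preserves $\pm(0,0,0,0,1)$ modulo $4\Lambda$. Hence the stabilizer of $\pm\br_2$ fixes $(0,0,1,0)\in\bF_2^4$. It therefore centralizes a transposition, and is intransitive on the $u_i$. It follows that $F$ is reducible modulo $e^2$. Modulo $e^2$, the polynomial $F$ equals
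\[ -b(12x^2+\lambda a)+\big(24x^5+36cx^4+8ax^3+12acx^2-\mu a^2c\big). \]
This is linear in $b$, so the two brackets have a common factor. If $\lambda=0$, this forces $\mu=0$, which is excluded. Substituting $a=-12x^2/\lambda$ now gives $\lambda=4$ and $\mu=0$. Thus $\delta=e^2-4ab$, and $F$ has the stated form. \hfill$\square$

\medskip
We record that
\begin{equation}\label{eq:delta}
\delta_1\equiv\chi_{15}^2,\qquad\delta_2\equiv e^2,\qquad\delta_3\equiv\delta=e^2-4ab\qquad\text{in }K(G_1).
\end{equation}

\section{Proof of Proposition \ref{prop:sextic}}\label{sec:sextic}

\begin{lemma}\label{lem:discP}
We have $\disc P\in\bC^\times\chi_{15}^2$.
\end{lemma}

\begin{proof}
At a point where $\chi_{15}=0$ and $\delta\ne0$, the polynomial $F$ has a double root $x_0\ne0$. The equations $F'(x_0)=F(x_0)=0$ read
\[ b-3cx_0^2-2x_0^3=(3x_0^2+a)(x_0+c),\qquad e^2=4(3x_0^2+a)^2(x_0+c). \]
Choose $x_1$ with $x_1^2=x_0+c$ and $e=2x_1(3x_0^2+a)$. Then $P(x_1)=P'(x_1)=0$. So the squarefree element $\chi_{15}^2$ divides the non-zero element $\disc P$ of $R$. Both have weight $30$.
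\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:sextic}.}
Over $\bC[c,a,b,e]$ the polynomial $P$ is irreducible and has squarefree discriminant. Its Galois group is thus transitive and generated by transpositions, so it is the symmetric group. Over $K(\Gamma_1)$ it is the alternating group $A_6$.

Around a general point of $\{\chi_{15}=0\}\subset\fH_2$, the monodromy of the roots is at most a transposition. It is even by Lemma \ref{lem:discP}, hence trivial. As $\fH_2$ is simply connected, the roots are holomorphic on $\fH_2$. They are modular forms of weight one, permuted through a surjection $\Gamma_1\to A_6$.

The group $U(2;B)$ is isotropic over $\bQ$ and has real rank two, so its congruence kernel is central \cite{Rag86}. The surjection therefore factors through the product of the $\ell$-adic closures of $\Gamma_1$, and hence through one of them. Their non-abelian simple quotients are $SL_2(\bF_4)$ for $\ell=2$, $PSL_2(\bF_9)$ for $\ell=3$, and $PSp(2;\bF_\ell)$ for $\ell\ge5$. So our surjection is the map to $PSL_2(\bF_9)$.

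The ten Sylow $3$-subgroups of this quotient correspond both to the neighbours of $v_3$ and to the partitions of the roots into two triples. An element of $G_1$ permutes the roots up to a common sign, and both correspondences are $G_1$-equivariant. Hence $G_1\cap G_3$ is the stabilizer of one partition.

Since $P$ has no terms $x^5$ and $x^3$, the two corresponding cubic factors can be written in the stated form. Comparing coefficients gives
\begin{equation}\label{eq:cabe}
\begin{aligned}
c&=s^2+2A,& a&=-3(A^2+4s^2A+4sW+3T^2),\\
e&=12T(W+3sA-4s^3),& b&=c^3+81s^2T^2-(2W-3sA+s^3)^2.
\end{aligned}
\end{equation}
The stabilizer of the partition acts through the substitutions $T\mapsto-T$ and $(s,W)\mapsto(-s,-W)$. So it fixes the normal ring $\bC[A,T^2,s^2,sW,W^2]$. This ring is finite over $R$, of degree
\[ \frac12\cdot\frac{2\cdot4\cdot6\cdot10}{1\cdot2\cdot4\cdot3}=10=[G_1:G_1\cap G_3]. \]
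Hence it equals $M(G_1\cap G_3)$. \hfill$\square$

\section{Proof of Theorem \ref{thm:six}}\label{sec:six}

The polynomial identities in this section are verified by expansion.

\subsection{The group $\Gamma(2,3)$}

Put $\eta=-(3c+2u)/8$ and
\begin{equation}\label{eq:alpha}
\alpha_2=\eta+u,\quad\alpha_4=\eta u-\frac a{12},\quad\alpha_6=-\frac{a\eta}{12},\quad\sigma=4\alpha_4u+\frac{b-ac}2.
\end{equation}
Let $S=\bC[\alpha_2,\alpha_4,\alpha_6,\sigma]$. Then $M(G_1\cap G_2)=S[\eta]$, and
\[ x^3-\alpha_2x^2+\alpha_4x-\alpha_6=(x-\eta)(x^2-ux-a/12). \]
So this is the generic cubic extension. It ramifies only over the discriminant of the cubic, with index $2$.

Let $h_1,h_2$ be the right sides of the two relations in $(i)$, and let $h_3=\sigma$. We have
\begin{gather*}
F=24(x-u)(x^4-4\eta x^3-4\alpha_4x^2-\sigma x-u\sigma),\\
e^2=8(3u^2+a)(\sigma+16\alpha_6),\qquad\delta=24u^2\sigma.
\end{gather*}
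The two classical invariants of the quartic factor are
\[ 16\alpha_4^2-12\alpha_2\sigma\quad\text{and}\quad128\alpha_4^3+144(2\alpha_2\alpha_4-3\alpha_6)\sigma-27\sigma^2. \]
Its discriminant is therefore $\sigma h_1/27$. The discriminant of the cubic is $\equiv3u^2+a$. By \eqref{eq:discF} and \eqref{eq:delta}, we get $h_i\equiv\delta_i$ for $i=1,2,3$.

The polynomial $h_1$ is not divisible by $\sigma$. It is quadratic in $\alpha_6$, with leading coefficient in $\bC^\times\sigma$ and non-square discriminant, so it is irreducible. Thus $h_1h_2h_3$ is squarefree, and Lemma \ref{lem:descent} gives
\[ S=M(G_2),\qquad M(\Gamma_2)=S[\sqrt{h_1},\sqrt{h_2},\sqrt{h_3}]. \]
This proves $(i)$.

\subsection{The group $\Gamma(3,2)$}

Put
\begin{equation}\label{eq:beta}
\beta_2=s^2,\quad\Theta=T^2,\quad\beta_4=A^2+2sW,\quad\beta_6=A^3+3\Theta A-W^2,
\end{equation}
and $S=\bC[\beta_2,\Theta,\beta_4,\beta_6]$. These four forms vanish simultaneously only at the vertex. So $M(G_1\cap G_3)$ is finite over $S$, and the weights show that the degree is $4$.

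The extension $\bC[s,A,W,\Theta]$ of $M(G_1\cap G_3)$ is unramified in codimension one. The Jacobian of \eqref{eq:beta} with respect to $s,A,W,\Theta$ is a constant multiple of $sj$, where
\[ j=2AW+3s(A^2+\Theta) \]
is irreducible.

Let $Q$ be the quartic in the definition of $f_3$. With $x'=x+A$ we have
\[ Q=(x-A)\big(x'^3-2(A+2s^2)x'^2-4s(W-sA)x'-4s^2(A^2+3\Theta)\big). \]
Here $Q'(A)=-4sj$, and by \eqref{eq:cabe} the cubic factor has discriminant $-\frac43s^2\delta$. Hence
\begin{equation}\label{eq:f3}
f_3=-\tfrac{64}3\,j^2\delta=256\,\mathrm{N}(j),
\end{equation}
where $\mathrm N$ is the norm to $S[s]$. In particular $f_3$ is a power of a prime. Setting $s=W=0$ shows that $j\nmid\delta$. The map is ramified along $j=0$, so \eqref{eq:f3} shows that the index there is $2$ and that $f_3$ is prime. Thus $f_0,\dots,f_3$ are distinct primes of $S$. The only ramification is of index $2$, over $f_0=0$ and $f_3=0$.

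The discriminants of the two cubics in Proposition \ref{prop:sextic} are
\[ 108\big(\beta_6-9\beta_2\Theta\mp T(3\beta_4+\Theta)\big). \]
Their resultant is an element of $\bC[s,A,W,\Theta]$ of weight $9$. The square of any element of odd weight of this ring is $\equiv f_0$ in $K(G_1\cap G_3)$. So Lemma \ref{lem:discP}, \eqref{eq:cabe} and \eqref{eq:f3} give
\begin{equation}\label{eq:delta3}
\delta_i\equiv f_0f_i\qquad(i=1,2,3).
\end{equation}
By Lemma \ref{lem:descent}, $S=M(G_3)$, the relations \eqref{eq:delta3} hold in $K(G_3)$, and $M(\Gamma_3)=\bigoplus_JS\sqrt{f_J}$. This proves $(ii)$.

\subsection{The group $\Gamma(6,1)$}

We first parametrize the field of $I_6=G_1\cap G_2\cap G_3$. Take independent variables $s,r,z,\nu$ of weights $1,1,2,2$, and substitute
\begin{equation}\label{eq:param}
A=r^2+3z-\nu,\qquad W=r^3+(9z-\nu)r+(9z+\nu)s,\qquad\Theta=4z\nu.
\end{equation}
Put
\begin{equation}\label{eq:gamma}
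\gamma_2=\beta_2-4z,\quad\gamma_4=\beta_2(9z+\nu)+12z^2-\beta_4,\quad\gamma_6=4z(3\beta_2+4z)^2.
\end{equation}
Then
\begin{equation}\label{eq:ids}
\beta_6=(9z+\nu)\gamma_4-48z^2\nu,\quad g_0=\beta_2(\beta_2+12z)^2,\quad f_1=(9z-\nu)^2g_1.
\end{equation}
Moreover $2r+s$ is a root of
\begin{equation}\label{eq:quartic}
x^4-(6\gamma_2+8\nu)x^2+8s(\beta_2+12z)x-3\gamma_2^2+24\nu\gamma_2+16\nu^2+16\gamma_4,
\end{equation}
whose discriminant is $4096g_3$.

Let $\ord$ be the monomial valuation on $\bC[\beta_2,z,\gamma_4,\nu]$ which takes the values $1,1,1,-1$ on the four variables. Put
\[ S'=\{f\in\bC[\beta_2,z,\gamma_4,\nu]\mid\ord f\ge0\}=\bC[\beta_2,z,\gamma_4,\nu\beta_2,\nu z,\nu\gamma_4]. \]

\begin{lemma}\label{lem:I6}
The substitution \eqref{eq:param}, together with $u=6z-A-2rs$, identifies $K(I_6)$ with $L=\bC(s^2,rs,z,\nu)$. It identifies $M(G_3\cap G_6)$ with $S'$.
\end{lemma}

\begin{proof}
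As $\gamma_4$ is quartic in $r$, we have $[L:\Frac S']=4$. After eliminating $\nu$ and $\gamma_4$, we see that $\beta_6$ is a rational function of $z$ of degree $5$ over $\bC(\beta_2,\Theta,\beta_4)$. So the substitution is injective, $[\Frac S':K(G_3)]=5$, and $[L:K(G_1\cap G_3)]=5$.

Put $u_0=6z-A-2rs$ and $n=A+6z+rs-2s^2$. From \eqref{eq:cabe} we obtain
\begin{gather*}
3u_0^2+a=-36z(r+2s)^2,\qquad b-3cu_0^2-2u_0^3=-4\nu n^2,\\
W+3sA-4s^3=(r+2s)n.
\end{gather*}
Hence $F(u_0)=0$. Since $K(I_6)=K(G_1\cap G_3)(u)$ also has degree $5$, the first assertion follows.

By Galois theory, $\Frac S'=K(H)$ with $I_6\subset H\subset G_3$ and $[H:I_6]=4$. The orbit $Hv_2'$ consists of at most four neighbours of $v_2$, while $I_6$ is transitive on the four neighbours other than $v_2'$. So $H$ fixes $v_2'$, and $H=G_3\cap G_6$.

The ring $S'$ is normal and contains $M(G_3)$, so it remains to prove finiteness. Consider a point of $\Spec S'$ where $\beta_2=\Theta=\beta_4=\beta_6=0$. There $\nu z=0$, $\nu\beta_2=\gamma_4-12z^2$ and $\nu\gamma_4=-9z\gamma_4$. The matrix
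\[ \begin{pmatrix}\beta_2&z&\gamma_4\\ \nu\beta_2&\nu z&\nu\gamma_4\end{pmatrix} \]
has rank at most one. This gives first $(\nu\beta_2)^2=0$ and then $z^4=0$. So the point is the vertex.
\end{proof}

Let $\cP=\bC[\gamma_2,\gamma_4,\gamma_6,\nu]$. On $\cP$ the valuation $\ord$ is monomial, with values $1,1,3,-1$, and $\ord g_i=o_i$. Put
\[ \cP_m=\{f\in\cP\mid\ord f\ge-m\},\qquad S=\cP_0. \]
The identity $27g_3=256(4\nu^2+3w)^3-(128\nu^3+144\nu w+27y)^2$ shows that $g_3$ is irreducible. So $g_0g_1g_2g_3$ is squarefree in $\cP$.

The ring $\bC[\beta_2,z]$ is finite of degree $3$ over $\bC[\gamma_2,\gamma_6]$. Multiplying the homogeneous cubic equations of $\beta_2$ and $z$ by $\nu^3$, we see that $S'$ is finite of degree $3$ over $S$. This extension is unramified at $\ord$, because $\ord\gamma_2=1$. The Jacobian of $\gamma_2,\gamma_6$ with respect to $\beta_2,z$ is $12(3\beta_2+4z)(\beta_2+12z)$. So the only ramification is of index $2$, over $\gamma_6=0$ and $g_0=0$.

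In $\Frac S'$ we have $f_i\equiv g_i$ for $i=0,1,2$, by \eqref{eq:param}--\eqref{eq:ids}. Both $A$ and $s(2r+s)$ generate $L$ over $\Frac S'$, so the discriminants of their minimal polynomials agree modulo squares. By \eqref{eq:quartic}, this gives $f_3\equiv g_3$. Hence $\delta_i\equiv g_0g_i$, and Lemma \ref{lem:descent} gives $S=M(G_6)$. For $h\in\Frac S$, the element $h\sqrt{g_J}$ is integral exactly when $h^2g_J\in S$. Therefore
\[ M(\Gamma_6)=\bigoplus_J\cP_{m(J)}\sqrt{g_J}. \]

It remains to find a basis of $\cP_m$ for $0\le m\le3$. Denote the four generators of the polynomial ring in $(iii)$ by $\theta_2,\theta_4,\theta_6,\theta_{12}$. Then $\cP=\bC[\theta_2,\theta_4,\theta_6][\nu]$. As polynomials in $\nu$, the element $\theta_{12}$ has degree $5$ and $\zeta_n$ has degree $n$. So the elements $1,\dots,\nu^m,\zeta_{m+1},\dots,\zeta_4$ of $\cP_m$ are linearly independent over $\bC[\theta_2,\theta_4,\theta_6,\theta_{12}]$.

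On the other hand, $\cP_m$ is spanned by the monomials $\gamma_2^{i_1}\gamma_4^{i_2}\gamma_6^{i_3}\nu^n$ with $n\le m+i_1+i_2+3i_3$. Summing over $n$ first, we find that its generating function is
\[ \frac{1+t^2+t^4+t^6+t^8+t^{10}-t^{2m+2}}{(1-t^2)(1-t^4)(1-t^6)(1-t^{12})}. \]
This is also the generating function of the free submodule just found, which proves $(iii)$. The last assertion of the theorem is proved in the Appendix. \hfill$\square$

\section{Proof of Proposition \ref{prop:vanishing}}\label{sec:vanishing}

By \eqref{eq:duality}, only $0\le k\le3$ needs attention. For $k=0$ we have $H^1(\tilde X,\mathcal O)=0$, because $\pi_1(\tilde X)$ is a quotient of $\Gamma'$, which has property (T). So let $k\in\{1,2,3\}$, and suppose that $\pi$ satisfies (A) and (B). Let $\psi$ be its parameter. By (B) and strong approximation, no $\pi_p$ is one-dimensional.

By (A), $\pi_p$ is the spherical constituent of an unramified principal series. This attaches to $\pi_p$ four unramified characters of $\bQ_p^\times$. For $p\nmid D$ they are the Satake parameters. For $p\mid D$ the minimal Levi subgroup is $\bQ_p^\times\times B_p^\times/\bQ_p^\times$, and the inducing character is $|\cdot|^\lambda\otimes(\xi_p\circ\mathrm{Nrd})$ with $\xi_p^2=1$. The four characters are then $|\cdot|^{\pm\lambda}$ and $\xi_p|\cdot|^{\pm1/2}$.

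\begin{lemma}\label{lem:local}
For every $p$, the cuspidal support of $\psi_p$ consists of these four characters. Moreover $\psi_\infty$ and $\pi_\infty$ have the same infinitesimal character.
\end{lemma}

\begin{proof}
The doubling $\gamma$-factors of Lapid and Rallis \cite{LR05} are multiplicative and satisfy the global functional equation. In particular, $\gamma(s,\pi_p)$ has the zeros and poles of the product of the Tate factors of the four characters. Comparing the functional equations of $\pi$ and $\psi$ gives
\[ \prod_{v\in\Sigma}\gamma(s,\pi_v)/\gamma(s,\psi_v)=1 \]
for every sufficiently large finite set $\Sigma$ of places. The divisor of the factor at $p$ has period $2\pi i/\log p$. The divisor of the factor at $\infty$ lies on finitely many horizontal lines. Since the periods are pairwise incommensurable, each divisor is zero.

In the cuspidal support of $\psi_p$, only the unramified characters contribute to this divisor. The character $|\cdot|^\lambda$ contributes a zero at $-\lambda$ and a pole at $1-\lambda$, modulo the period. So the divisor determines the multiset of unramified characters, which gives the first assertion.

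At $\infty$, the quotient $\gamma(s)/\gamma(s+2)$ is a constant times $\prod_i(s+\lambda_i)(s+\lambda_i+1)$, where $\{\lambda_i\}$ is the infinitesimal character. This gives the second assertion.
\end{proof}

The next lemma applies the explicit formula to a Rankin--Selberg $L$-function, as in Chenevier and Lannes \cite{CL19}. The positivity argument is that of Odlyzko and Poitou \cite{Poi77}; see also Mestre \cite{Mes86}. Let $\rho_n$ denote the representation of the Weil group of $\bR$ induced from $(z/|z|)^n$.

\begin{lemma}\label{lem:explicit}
Let $\Pi$ be a unitary cuspidal representation of $GL_4$ over $\bQ$ with archimedean parameter $\rho_1\oplus\rho_1$. Then the conductor $N$ of $\Pi\times\Pi^\vee$ exceeds $22^8$.
\end{lemma}

\begin{proof}
The function $L(s,\Pi\times\Pi^\vee)$ has gamma factor $\Gamma_\bC(s)^4\Gamma_\bC(s+1)^4$. Its completion has simple poles at $0$ and $1$ and no others, and its zeros lie in $0\le\operatorname{Re}s\le1$. The Dirichlet series $-L'/L$ has non-negative coefficients. See \cite{RS96} for these facts.

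Apply the explicit formula to the test function $1/(\cosh x\cosh\frac x2)$. Its transform is
\[ \Phi(s)=\int_\bR\frac{e^{(s-1/2)x}}{\cosh x\cosh\frac x2}\,dx. \]
We have $\operatorname{Re}\Phi(it)=\operatorname{Re}\Phi(1+it)=\pi/\cosh(\pi t/2)>0$, so $\operatorname{Re}\Phi\ge0$ on the whole strip. Also $\Phi(0)+\Phi(1)=2\pi$. Dropping the non-negative contributions of the zeros and of the primes, we get
\begin{align*}
\frac{\log N}8&\ge\sum_{n=0}^1\left\{\log2\pi+\int_0^\infty\Big(\frac{e^{-nx}}{\sinh x\cosh x}-\frac{e^{-x}}x\Big)dx\right\}-\frac\pi4\\
&=\log(4\pi^2)+2\gamma_{\rm E}-\int_0^\infty\Big(1-\frac1{\cosh x}\Big)\frac{2\,dx}{e^x-1}-\frac\pi4,
\end{align*}
where $\gamma_{\rm E}$ is Euler's constant. With $t=e^{-x}$, the last integral is $\int_0^1\frac{2(1-t)}{1+t^2}dt=\frac\pi2-\log2$. Hence
\[ \tfrac18\log N\ge\log(8\pi^2)+2\gamma_{\rm E}-\tfrac{3\pi}4>3.16>\log22.\qedhere \]
\end{proof}

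\noindent\textbf{Proof of Proposition \ref{prop:vanishing}.}
We go through the list in Proposition \ref{prop:Arthur}. By Lemma \ref{lem:local}, the quadratic characters occurring in $\psi$, including the central character of $\tau'$, are unramified at every prime. Hence they are trivial. This excludes $\tau'[2]$ and $\xi_1[2]\boxplus\xi_2[2]$. The parameter $1[4]$ would make $\pi$ one-dimensional. There remain
\[ \psi=\Pi,\qquad\psi=\tau_1\boxplus\tau_2,\qquad\psi=\tau\boxplus1[2]. \]
The real components of $\Pi,\tau_i,\tau$ are unitary and generic, so their Langlands exponents have absolute value less than $\frac12$. Their infinitesimal characters lie in $\frac12+\bZ$. Hence their parameters are sums of representations $\rho_n$ with $n$ odd.

Let $k=3$. In the first two cases $\psi_\infty=\rho_3\oplus\rho_1$. So $\pi_\infty$ is a discrete series, and it has cohomology only in degree $3$. In the third case $\tau$ has weight $4$. By Proposition \ref{prop:Gan} $(iii)$, $\pi_\infty$ is either a discrete series or the Langlands quotient, whose cohomology has types $(1,1)$ and $(2,2)$ \cite{VZ84}. Each case contradicts (B).

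Now let $k=1$ or $2$. We use the fact that the only newform of weight $2$, trivial character and level dividing $6$, $10$ or $22$ is the one of level $11$.

Suppose $\psi=\Pi$. Then $\psi_\infty=\rho_1\oplus\rho_1$, and $\Pi$ is unramified outside $D$. For $p\mid D$, Lemma \ref{lem:local} shows that $\psi_p$ is ramified only through its monodromy operator. A Jordan block of size at least $3$ would force one of $|\cdot|^{\pm\lambda}$ to be $\xi_p|\cdot|^{3/2}$, and then $\pi_p$ would be one-dimensional. So all blocks have size at most $2$, and the monodromy operator on $\psi_p\otimes\psi_p^\vee$ has rank at most $8$. Thus $N\le D^8\le22^8$, contrary to Lemma \ref{lem:explicit}.

Suppose $\psi=\tau_1\boxplus\tau_2$. Then $\tau_1$ and $\tau_2$ give two distinct newforms of weight $2$ and level dividing $D$, which is impossible.

Suppose $\psi=\tau\boxplus1[2]$. By Lemma \ref{lem:local} and Proposition \ref{prop:Gan} $(i)$, $\tau$ has weight $2$ and level dividing $D$. So $D=22$ and $\tau$ has level $11$. Here $\tau_{11}$ is the untwisted Steinberg representation and $\varepsilon(\frac12,\tau)=1$. Hence $\varepsilon_{11}=-$, and therefore $\varepsilon_\infty=-$. Every $U(2)$-type $(m,n)$ of $\pi_\infty$ then satisfies $m,n\ge2$ or $m,n\le-2$. So neither $(1,-1)$ nor $(2,0)$ occurs, contrary to (B). \hfill$\square$

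\section{Proof of Theorem \ref{thm:CM}}\label{sec:CM}

Let $\mathfrak m$ be the ideal of $M=M(\Gamma)$ generated by the forms of positive weight. Put $h^i(k)=H^i(X,\omega^k)^\Gamma$. The ring $M$ is normal of dimension $4$, and $H^{i+1}_{\mathfrak m}(M)=\bigoplus_{k\in\bZ}h^i(k)$ for $i\ge1$. So $M$ is Cohen--Macaulay if and only if $h^1(k)=h^2(k)=0$ for all $k$.

The direct image of $\mathcal O(-\partial)$ on $X$ is the ideal sheaf of the finite set of cusps. Its higher direct images vanish by the Grauert--Riemenschneider theorem. Comparing the exact sequences of the cusps in $X$ and of $\partial$ in $\tilde X$, we obtain
\begin{equation}\label{eq:h}
h^1(k)\simeq H^1_!(k),\qquad h^2(k)\simeq H^2_c(k),\qquad h^3(k)\simeq H^3_c(k).
\end{equation}

The closed strata of $\partial$ are complete toric varieties, and $\omega$ is trivial over each cusp. So the cohomology of $\omega^k$ on $\partial$ is that of the dual complex, which over each cusp is a quotient of the hyperbolic plane. The group $\Gamma$ has one cusp. Its Levi group is $\fO^\times$, which acts on $\omega$ by the reduced norm. Hence there is an exact sequence
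\begin{equation}\label{eq:boundary}
H^1(k)\to H^1(\fO^\times,\mathrm{Nrd}^k)\to H^2_c(k)\to H^2(k).
\end{equation}

Let $\fO^1$ be the group of units of norm one, and let $g$ be the genus of its Shimura curve. It is classical that $g=0$ exactly for $D=6,10,22$. By \eqref{eq:duality}, \eqref{eq:h} and \eqref{eq:boundary},
\[ h^2(-1)\oplus h^2(-2)\simeq H^1(\fO^1,\bC)\simeq\bC^{2g}. \]
So $M$ is not Cohen--Macaulay if $g>0$.

If $g=0$, then \eqref{eq:boundary} and \eqref{eq:duality} give $h^2(k)\simeq H^2_!(k)\simeq H^1_!(3-k)^*$. By Proposition \ref{prop:vanishing}, all $h^1(k)$ and $h^2(k)$ vanish, and $M$ is Cohen--Macaulay.

Finally, $h^3(k)$ is dual to $M_{3-k}(\Gamma)$ by \eqref{eq:h}. So the canonical module of $M$ is the shift $M(3)$, and $M$ is Gorenstein whenever it is Cohen--Macaulay. \hfill$\square$

\section{Appendix}

We express the generators in Theorem \ref{thm:six} by the Eisenstein series $\cE_d$, which are normalized to have constant term $1$. We claim that
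\begin{equation}\label{eq:Eis}
c=9\cE_1,\qquad u=\tfrac92(\cE_1-\cE_2),\qquad s^2=\cE_3,\qquad z=\tfrac14(\cE_3-\cE_6).
\end{equation}

Each $M_2(G_d)$ is one-dimensional. So $c$ is a multiple of $\cE_1$, and $\alpha_2=-\frac38(c-2u)$ is a multiple of $\cE_2$. This gives $c=9\cE_1$.

At $\infty$ we then have $P=(x^2-9)^3$. Hence $s^2(\infty)$ equals $9$ for one partition of the roots and $1$ for the other nine. Our partition has nine translates, so $s^2(\infty)=1$ and $A(\infty)=4$.

Lastly, we evaluate $s^2(3u^2+a)=-36z(rs+2s^2)^2$ at $\infty$, where $rs=3z-2$. This gives $z(\infty)=0$, so $\gamma_2=\cE_6$. This proves \eqref{eq:Eis}.

We also have
\[ A=\frac{c-s^2}2,\qquad r=\frac{6z-A-u}{2s},\qquad\nu=r^2+3z-A. \]
Together with \eqref{eq:param}, \eqref{eq:cabe}, \eqref{eq:alpha}, \eqref{eq:beta} and \eqref{eq:gamma}, these formulas give $\alpha_k,\sigma,\beta_k,\Theta,\gamma_k,\nu$. Only even powers of $s$ remain, so all of them are rational functions of the $\cE_d$.

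By Theorem \ref{thm:six}, the generating functions of $\dim M_k$ for $\Gamma(2,3)$, $\Gamma(3,2)$ and $\Gamma(6,1)$ are respectively
\begin{gather*}
\frac{(1+t^9)^2}{(1-t^2)(1-t^3)(1-t^4)(1-t^6)},\qquad
\frac{1+t^3+t^7+t^8+t^{11}+t^{12}+t^{16}+t^{19}}{(1-t^2)(1-t^4)^2(1-t^6)},\\[4pt]
\frac{(1+t^2+\dots+t^{10})(1+2t^7+t^8+t^9+2t^{10}+t^{17})-t^2-3t^{13}-3t^{14}-t^{25}}{(1-t^2)(1-t^4)(1-t^6)(1-t^{12})}.
\end{gather*}
The first values are as follows.
\begin{center}
\begin{tabular}{c||ccccccccccccc}
$k$&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
$\Gamma(2,3)$&1&0&1&1&2&1&4&2&5&6&7&7&13\\
$\Gamma(3,2)$&1&0&1&1&3&1&4&4&8&5&10&11&18\\
$\Gamma(6,1)$&1&0&1&0&3&0&5&2&9&5&16&10&26
\end{tabular}
\end{center}
We did not use the dimension formula of \cite{Kit11} for these three groups, so it provides an independent check. For example, it gives $\dim S_9(\Gamma(2,3))=6$, $\dim S_7(\Gamma(3,2))=4$ and $\dim S_7(\Gamma(6,1))=2$, in agreement with the table.

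\end{document}
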